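\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=2cm, bottom=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Strongly indefinite problems for every defocusing parameter]{Strongly indefinite Schr\"odinger and curl-curl problems with sign-changing nonlinearities for every value of the defocusing parameter}
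\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernini and Bieganowski solved the singular Schr\"odinger equation
$$
-\Delta u + V(x)u + \frac{a}{r^2} u = f(u) - \lambda g(u), \quad x = (y,z) \in \R^K \times \R^{N-K}, \ r = |y|,
$$
with $0$ in a spectral gap, for small $\lambda>0$. We obtain infinitely many solutions for \emph{every} $\lambda\ge0$, provided that $0$ lies in a gap of the spectrum in $L^2(\R^N)$. If $K=4$ or $K\geq 6$, real solutions exist for all such potentials. For any $K\ge2$, cylindrically symmetric solutions exist for an explicit, open and dense set of potentials, which does not depend on $f$, $g$ and $\lambda$. For $a\ge0$ the latter result allows supercritical growth, and it applies to the curl-curl problem with any polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with critical points of functionals
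$$
\cJ(u)=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\cI(u),\quad u=u^++u^-\in X^+\oplus X^-,
$$
where both Hilbert spaces $X^\pm$ have infinite dimension. If $\cI\ge0$, two standard tools are the linking theorem of Kryszewski and Szulkin \cite{KS} and the Nehari-Pankov manifold \cite{P,SzW}. Linking theorems in which $\cI$ may change sign are due to Chen and Wang \cite{CW} and to Bernini and Bieganowski \cite{BB}. They still require the values of $\cJ$ on $X^-$ to stay below those on a sphere in $X^+$. When the negative part of $\cI$ is large this geometry may be lost, and it is not known whether Cerami sequences are bounded.

Both difficulties appear in the main application of \cite{BB}, the equation
\begin{equation}\label{eq:S}
-\Delta u + V(x)u + \frac{a}{r^2} u = f(u) - \lambda g(u), \quad x = (y,z) \in \R^K \times \R^{d}, \ r = |y|,
\end{equation}
where $K\ge2$, $d:=N-K\ge1$ and $a>-\frac{(K-2)^2}{4}$. It describes standing waves in a medium with a focusing response $f$ and a defocusing response $g$. We write
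$$
h:=f-\lambda g,\qquad k(t):=h(t)/t,\quad k(0):=0,
$$
and $F,G,H$ for the primitives of $f,g,h$ which vanish at $0$. If $N=3$, $K=2$ and $a=1$, a solution $u=u(r,x_3)$ of \eqref{eq:S} produces the field
\begin{equation}\label{eq:form}
\mathbf{E}(x)=\frac{u(r,x_3)}{r}\,(-x_2,x_1,0),
\end{equation}
which solves the time-harmonic Maxwell equation (see \cite{BDPR,Bi,GMS})
\begin{equation}\label{eq:M}
\nabla\times(\nabla\times\mathbf{E})+V(x)\mathbf{E}=k(|\mathbf{E}|)\mathbf{E},\quad x\in\R^3 .
\end{equation}

For a positive linear part, competing nonlinearities of arbitrary strength were treated in \cite{BM,Bi}. With $0$ in a spectral gap, \cite[Theorems 1.2 and 1.3]{BB} give one nontrivial solution of \eqref{eq:S} and of \eqref{eq:M} under three restrictions: $\lambda$ is small, the growth exponent $p$ is below $2^*=\frac{2N}{N-2}$, and $|f(u)|$ is comparable with $|u|^{p-1}$ for $|u|\ge\rho$ with $\rho$ small (condition (F5) there). Multiplicity and ground states for small $\lambda$ were obtained in \cite{BBS} and \cite{B1}. For $\Z^N$-periodic potentials, pure powers and no singular term, Bieganowski \cite{B2} found a solution for all large $\lambda$ and asked what happens for intermediate values; see also \cite{B3}. Our aim is to solve \eqref{eq:S} and \eqref{eq:M} with no exceptional value of $\lambda$.

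We now list the assumptions. Put
$$
\tX:=\left\{u\in H^1(\R^N) : \frac ur\in L^2(\R^N)\right\},\qquad Q(u,v):=\int_{\R^N}\nabla u\cdot\nabla v+\Big(V+\frac a{r^2}\Big)uv\,dx,
$$
and $Q(u):=Q(u,u)$. Let $X\subset\tX$ consist of the cylindrically symmetric functions $u=u(r,z)$. We denote by $L$ the self-adjoint operator in $L^2(\R^N)$ defined by $Q$, and by $L_{\rm sym}$ its restriction to cylindrically symmetric functions. A \emph{potential} is a function $V=V(r,z)\in L^\infty(\R^N)$ which is $\Z^d$-periodic in $z$, and sets of potentials carry the $L^\infty$-topology. The gap condition can be imposed on either operator:
\begin{itemize}
\item[(V)] $0\notin\sigma(L_{\rm sym})$ and $\inf\sigma(L_{\rm sym})<0$;
\item[(V$^*$)] $0\notin\sigma(L)$ and $\inf\sigma(L)<0$.
\end{itemize}
The statement in \cite{BB} does not specify the space, and the proof there needs only (V). We shall see that (V$^*$) implies (V) and the following property.
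\begin{itemize}
\item[(P)] There is $\mu>0$ such that for each $b>0$ one can find $R>b$ with $Q(u)\ge\mu|u|_2^2$ for all $u\in X$ vanishing outside the shell $\{|r-R|<b\}$.
\end{itemize}
Given $t_n\to\infty$, we call $U$ the \emph{limit of $V$ along $(t_n)$} if $V(t_n+\cdot,\cdot)\to U$ weakly$^*$ in $L^\infty(\R^{1+d})$, where $V(s,z):=0$ for $s<0$. The next condition strengthens (P). It says that far from the axis $V$ has wide wells, which may be arbitrarily shallow.
\begin{itemize}
\item[(W)] There are $\mu,\nu>0$, $\ell_n\to\infty$ and $0<\alpha_n<\beta_n<\gamma_n$ such that:
\begin{itemize}
\item[(i)] $\beta_n-\alpha_n\to\infty$, $\gamma_n-\beta_n\to\infty$ and $\gamma_n/\alpha_n\to1$;
\item[(ii)] $Q(u)\ge\mu|u|_2^2$ for all $u\in X$ vanishing outside $\{\alpha_n-\ell_n<r<\gamma_n+\ell_n\}$;
\item[(iii)] $V$ has limits $U_\alpha,U_\beta,U_\gamma$ along $(\alpha_n),(\beta_n),(\gamma_n)$, and $\min\{U_\alpha,U_\gamma\}\ge U_\beta+\nu$.
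\end{itemize}
\end{itemize}

On the nonlinearities we impose the conditions of \cite{BB}, except for (F5) and the bound on $p$. Here $2<q<p$.
\begin{itemize}
\item[(F1)] $f\in\cC(\R)$ is odd and $|f(t)|\le C(1+|t|^{p-1})$.
\item[(F2)] $f(t)/t\to0$ as $t\to0$.
\item[(F3)] $F\ge0$, and $F(t)/t^q\to\infty$ as $t\to\infty$.
\item[(F4)] $f(t)/t^{q-1}$ is nondecreasing for $t>0$.
\item[(G1)] $g\in\cC(\R)$ is odd and $|g(t)|\le C(1+|t|^{q-1})$.
\item[(G2)] $g(t)/t\to0$ as $t\to0$.
\item[(G3)] $g(t)/t^{q-1}$ is nonnegative and nonincreasing for $t>0$.
\end{itemize}

\begin{Ex}\label{ex}
The model nonlinearity is $h(t)=|t|^{p-2}t-\lambda|t|^{q-2}t$. To get potentials we use high barriers, as in \cite{HH}. Let $\Omega$ be the union of the balls of radius $\frac14$ centered at the points of $\{0\}\times\Z^d$, and let $\mu_1<\mu_2$ be the first two Dirichlet eigenvalues of $-\Delta+a/r^2$ in one ball. Then
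$$
V_b:=b\,\one_{\R^N\setminus\Omega}-\tfrac12(\mu_1+\mu_2)
$$
satisfies (V$^*$) for large $b$. Indeed, write $u=u_1+u_2$, where $u_1$ is the $L^2$-projection of $u$ on the closed span of the translates of the first eigenfunction, and put $c:=\frac14(\mu_2-\mu_1)$. Then $Q(u_1)=-2c|u_1|_2^2$. The Rellich theorem, applied in one period slab as $b\to\infty$, gives $Q(u_2)\ge c|u_2|_2^2$ for large $b$. Thus $Q(u,u_2-u_1)\ge c|u|_2^2$, and $|Lu|_2\ge c|u|_2$ on the domain of $L$.

For large $b$ and small $\eps>0$, the potential $V_b+\eps\sin\sqrt r$ satisfies (V$^*$) and (W). One takes $\sqrt{\alpha_n}=2\pi n+\frac\pi2$, $\sqrt{\beta_n}=2\pi n+\frac{3\pi}2$ and $\gamma_n=\alpha_{n+1}$.
\end{Ex}

A \emph{solution} of \eqref{eq:S} is a function $u\in\tX$, bounded if $p\ge2^*$, such that $Q(u,\vp)=\int_{\R^N}h(u)\vp\,dx$ for all $\vp\in\tX$. Its energy is
$$
\cJ(u):=\frac12Q(u)-\int_{\R^N}H(u)\,dx .
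$$
For $u\in X$ it suffices to test with $\vp\in X$, by averaging over $O(K)$. So for $p<2^*$ the solutions in $X$ are exactly those considered in \cite{BB}. Functions are real unless we say otherwise. For complex $u$ we set $h(u):=k(|u|)u$ and $H(u):=H(|u|)$, and products are real scalar products in $\bC=\R^2$.

\begin{Th}\label{th:all}
Assume (V$^*$), (F1)--(F4), (G1)--(G3) and $p<2^*$, and let $\lambda\ge0$ be arbitrary. If $K=4$ or $K\ge6$, then \eqref{eq:S} has a sequence of real solutions with $\cJ(u_n)\to\infty$. If $K=2$ or $K=5$, the same holds with complex solutions.
\end{Th}

These solutions are not cylindrically symmetric. The next theorem concerns symmetric ones and holds for all $K\ge2$. Put
$$
\bar p:=\begin{cases}\infty&\text{if }a\ge0,\ d=1,\\ \frac{2(d+1)}{d-1}&\text{if }a\ge0,\ d\ge2,\\ 2^*&\text{if }a<0.\end{cases}
$$
Note that $\bar p>2^*$ whenever $a\ge0$.

\begin{Th}\label{th:sym}
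\begin{itemize}
\item[(a)] Assume (V), (W), (F1)--(F4), (G1)--(G3) and $p<\bar p$. Then for every $\lambda\ge0$ equation \eqref{eq:S} has a sequence of solutions $(u_n)\subset X$ with $\cJ(u_n)\to\infty$. They are bounded functions if $a\ge0$.
\item[(b)] Condition (W) holds on an open and dense subset of the set of potentials satisfying (V) and (P), and on an open and dense subset of the set of potentials satisfying (V$^*$).
\end{itemize}
\end{Th}

For the Maxwell problem $\bar p=\infty$. In particular the cubic-quintic case $q=4$, $p=6$, which is excluded in \cite{BB}, is covered.

\begin{Th}\label{th:max}
Let $N=3$, $K=2$, $a=1$. Assume (V), (W), (F1)--(F4) and (G1)--(G3) with any $2<q<p<\infty$. Then for every $\lambda\ge0$ equation \eqref{eq:M} has a sequence of divergence-free weak solutions in $H^1(\R^3;\R^3)\cap L^\infty(\R^3;\R^3)$, of the form \eqref{eq:form}, whose energies tend to $\infty$.
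\end{Th}

\begin{Rem}
We do not prove that a solution in $X$ exists for every $\lambda$ under (V) alone. Two classes of potentials are left out of Theorem \ref{th:sym}. The first is the nowhere dense set where (P) holds and (W) fails; it contains $V_b$. The second consists of the potentials violating (P), for instance those periodic in $r$ for which $-\Delta+V$ has negative spectrum in $\R^{1+d}$. The method also does not apply to the $\Z^N$-periodic equation of \cite{B2}.
\end{Rem}

The proofs rest on two linear facts. First, a gap of $\sigma(L)$ at $0$ forces $L$ to be positive far from the axis (Proposition \ref{prop:pos}). Second, the whole space $X^-$ is uniformly small on a wide shell where $Q$ is positive (Lemma \ref{lem:small}). Hence a defocusing term of any strength does not destroy the linking geometry, as long as it acts only in such a shell. We confine the nonlinearity to a shell by a variant of the penalization of del Pino and Felmer \cite{dPF}. We then apply the linking theorem of \cite{BB} and show that the penalization is inactive.

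Several ideas come from the positive definite theory. Concentration on spheres, with the resulting gain in the exponent, was studied in \cite{AMN} and, by penalization, in \cite{BDV}. Generic existence through slow oscillations at infinity goes back to \cite{ACM}. The symmetries in Theorem \ref{th:all} are of the kind used in \cite{BW,Cl} for real solutions and in \cite{BBR} for vortices.

Section \ref{sect:setting} contains the functional setting and the linking theorem. In Section \ref{sect:infinity} we study the potential at infinity and prove Theorem \ref{th:sym}(b). A Cerami sequence for the penalized functional is found in Section \ref{sect:cerami} and estimated in Section \ref{sect:bdd}. The existence proofs are completed in Section \ref{sect:exist}.

We write $|\cdot|_s$ for the $L^s$-norm and $(\cdot,\cdot)_2$ for the $L^2$-product. The letters $c,C$ stand for positive constants whose values may change.

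\section{Functional setting and critical point theory}\label{sect:setting}

We equip $\tX$ with the norm $\|u\|_0^2:=\int_{\R^N}|\nabla u|^2+(1+r^{-2})u^2\,dx$. For $K=2$ we have $a>0$, and for $K\ge3$ the Hardy inequality $\frac{K-2}2|u/r|_2\le|\nabla u|_2$ holds (see \cite{BT}). In both cases $Q$ is bounded on $\tX$ and
\begin{equation}\label{garding}
Q(u)\ge c\|u\|_0^2-C|u|_2^2 .
\end{equation}
Consequently $L-\tau:\tX\to\tX^*$ is an isomorphism for $\tau\notin\sigma(L)$, and the same is true for $L_{\rm sym}$ and $X$. If $\xi=\xi(r)$ is bounded and Lipschitz, then
\begin{align}
Q(\xi u,v)-Q(u,\xi v)&=\int_{\R^N}\nabla\xi\cdot(u\nabla v-v\nabla u)\,dx,\label{comm}\\
Q(\xi u)&=Q(u,\xi^2u)+\int_{\R^N}|\nabla\xi|^2u^2\,dx.\label{ims}
\end{align}

Under (V), the positive and negative spectral subspaces of $L_{\rm sym}$ give the splitting $X=X^+\oplus X^-$. The norm $\|u\|^2:=Q(u^+)-Q(u^-)$ is $\Z^d$-invariant and equivalent to $\|\cdot\|_0$ on $X$. Moreover
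$$
|Q(u,v)|\le\|u\|\|v\|,\qquad Q(u,u^+-u^-)=\|u\|^2=Q(u)+2\|u^-\|^2 .
$$

\begin{Lem}\label{lem:small}
Assume (V). There is $C>0$ with the following property. If $\zeta=\zeta(r)$ is bounded and Lipschitz, and $Q(\zeta u)\ge0$ for all $u\in X$, then
$$
\|\zeta v\|\le C|\nabla\zeta|_\infty\|v\|\quad\text{for all }v\in X^-.
$$
\end{Lem}

\begin{proof}
The projection on $X^-$ is $P=\frac1{2\pi i}\oint R_\tau\,d\tau$, where $R_\tau:=(\tau-L_{\rm sym})^{-1}$ and the contour surrounds the negative spectrum. On the contour, $R_\tau$ is uniformly bounded from the complexification of $X^*$ to that of $X$. By \eqref{comm}, the commutator $L_{\rm sym}\zeta-\zeta L_{\rm sym}:X\to X^*$ has norm at most $C|\nabla\zeta|_\infty$. Since
$$
P\zeta-\zeta P=\frac1{2\pi i}\oint R_\tau(L_{\rm sym}\zeta-\zeta L_{\rm sym})R_\tau\,d\tau,
$$
we get $\|(\zeta v)^+\|=\|\zeta Pv-P\zeta v\|\le C|\nabla\zeta|_\infty\|v\|$ for $v\in X^-$. Finally, $Q(\zeta v)\ge0$ means that $\|(\zeta v)^-\|\le\|(\zeta v)^+\|$.
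\end{proof}

From now on $\lambda\ge0$ is fixed, and constants may depend on it. By (F4) and (G3),
\begin{equation}\label{mono}
h(t)/t^{q-1}\ \text{ is nondecreasing for } t>0,
\end{equation}
and by (F3) and (G1) this quotient tends to $\infty$. Hence $k$ is even and continuous, and there is $C_0>0$ such that for every $\eps>0$
\begin{equation}\label{growth}
|k(t)|\le\eps+C_\eps|t|^{p-2},\qquad k(t)\ge-C_0,\qquad \lim_{|t|\to\infty}H(t)/t^2=\infty .
\end{equation}
Integration of \eqref{mono} gives
\begin{equation}\label{AR}
\tfrac1qh(t)t-H(t)\ge0,\quad t\in\R .
\end{equation}
No sign condition on $h$ is needed for this implication. We put $\theta:=\frac12-\frac1q$.

We shall use the following case of \cite[Theorem 2.1]{BB}. It is obtained by taking $\mathcal P=\{e\}$ there, since the auxiliary norm of \cite{BB} lies between $\|u^+\|$ and $\|u\|$.

\begin{Th}\label{th:link}
Let $J\in\cC^1(X)$ satisfy $J(0)=0$ and have a sequentially weak-to-weak$^*$ continuous derivative. Let $e\in X\setminus X^-$, $R>\varrho>0$ and $\delta>0$. Put
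$$
M:=\{te+v : t\ge0,\ v\in X^-,\ \|te+v\|\le R\},
$$
and let $\partial M$ be its boundary in $\R e\oplus X^-$. Suppose that
$$
\inf_{u\in X^+,\ \|u\|=\varrho}J(u)>\max\Big\{\sup_{\partial M}J,\ \sup_{\|u^+\|\le\delta}J(u)\Big\}.
$$
Then there is $(u_j)\subset X$ with $\limsup_j J(u_j)\le\sup_MJ$, $(1+\|u_j\|)J'(u_j)\to0$ and $\|u_j\|\ge\delta/2$.
\end{Th}

\section{The potential at infinity - verification of (P) and (W)}\label{sect:infinity}

The function
$$
\Sigma(R):=\inf\{Q(u) : u\in\tX,\ |u|_2=1,\ u=0\text{ for }r\le R\},\quad R\ge1,
$$
is nondecreasing and bounded. Let $\Sigma_\infty$ be its limit as $R\to\infty$.

\begin{Prop}\label{prop:pos}
For every potential $[\Sigma_\infty,\infty)\subset\sigma(L)$. If (V$^*$) holds, then $\Sigma_\infty>0$, and (V) and (P) are satisfied.
\end{Prop}

\begin{proof}
Let $(Y_j)$ be a basis of real spherical harmonics on $S^{K-1}$, orthonormal for the normalized measure. Their eigenvalues $\Lambda_j$ run through the numbers $l(l+K-2)$, $l=0,1,\dots$ Each $u\in\tX$ has an expansion $u=\sum_ju^{(j)}Y_j(y/r)$ with $u^{(j)}\in X$ and $\|u^{(j)}\|_0\le\|u\|_0$, and
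\begin{equation}\label{harm}
Q(u,v)=\sum_j\Big(Q(u^{(j)},v^{(j)})+\Lambda_j\int_{\R^N}\frac{u^{(j)}v^{(j)}}{r^2}\,dx\Big).
\end{equation}
Hence $\tX$ may be replaced by $X$ in the definition of $\Sigma(R)$. For the same reason $\inf\sigma(L)=\inf\sigma(L_{\rm sym})$, so (V$^*$) implies (V).

\textbf{Step 1.} \textit{A Weyl sequence for $\Sigma_\infty$ in relatively thin shells.}
Take $v_n\in X$ vanishing for $r\le n^2+1$, with $|v_n|_2=1$ and $Q(v_n)\le\Sigma_\infty+\frac1n$. Choose $\chi\in\cC_0^\infty(-1,1)$ with $\sum_{i\in\Z}\chi(\cdot-i)^2=1$. By \eqref{ims},
$$
\sum_iQ\big(\chi(r/n-i)v_n\big)=Q(v_n)+O(n^{-2}).
$$
Normalizing one of the pieces, we find $u_n\in X$ with $|u_n|_2=1$ and $Q(u_n)\le\Sigma_\infty+o(1)$. It is supported in $\{|r-R_n|\le n\}\cap\{r\ge n^2+1\}$ for some $R_n\ge n^2-n$.

The form $B_n:=Q-\Sigma(n^2)(\cdot,\cdot)_2$ is nonnegative on functions vanishing for $r\le n^2$, and $B_n(u_n,u_n)\to0$. Let $\xi_n(r)$ increase linearly from $0$ to $1$ on $[n^2,n^2+1]$ and be constant on either side. The Cauchy-Schwarz inequality for $B_n$ gives
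$$
|B_n(u_n,\vp)|=|B_n(u_n,\xi_n\vp)|\le o(1)\|\vp\|_0,\quad\vp\in X.
$$

\textbf{Step 2.} \textit{Adding angular momentum.}
Given $t\ge0$, choose $j=j(n)$ with $\Lambda_j/R_n^2\to t$. Then $\Lambda_j/r^2\to t$ uniformly on the support of $u_n$. By \eqref{harm}, for $\vp\in\tX$,
\begin{align*}
&Q(u_nY_j,\vp)-(\Sigma_\infty+t)(u_nY_j,\vp)_2\\
&\qquad=B_n(u_n,\vp^{(j)})+\int_{\R^N}\Big(\Sigma(n^2)-\Sigma_\infty+\frac{\Lambda_j}{r^2}-t\Big)u_n\vp^{(j)}\,dx=o(1)\|\vp\|_0 .
\end{align*}
As $|u_nY_j|_2=1$, it follows that $\Sigma_\infty+t\in\sigma(L)$. If $0\notin\sigma(L)$, we conclude that $\Sigma_\infty>0$, and this implies (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}(b)]
Each of (V), (V$^*$) and (P) is an open condition. Let $V$ satisfy (W) and let $|V'-V|_\infty\le\frac13\min\{\mu,\nu\}$. Along a subsequence $V'$ also has the three limits, and it satisfies (W) with the constants $\frac23\mu$ and $\frac13\nu$. Hence (W) is open. By Proposition \ref{prop:pos}, it remains to approximate a potential $V$ satisfying (P) by potentials satisfying (W).

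By (P), for $n\ge2$ there is $R_n>n^3$ such that $Q(u)\ge\mu|u|_2^2$ for $u\in X$ vanishing outside $\{|r-R_n|<2n^2\}$. The translates of $V$ lie in a ball of $L^\infty(\R^{1+d})$, which is a compact metric space in the weak$^*$ topology. By the pigeonhole principle, among the $2n+1$ numbers $R_n+in$, $|i|\le n$, we can choose $\alpha_n<\beta_n<\gamma_n$ so that the mutual distances of the three corresponding translates tend to $0$. After passing to a subsequence, the shells $\{|r-R_n|<2n^2\}$ are disjoint and $V$ has the same limit $U$ along $(\alpha_n)$, $(\beta_n)$ and $(\gamma_n)$.

Let $\chi$ be the characteristic function of $\bigcup_n\{|r-\beta_n|<n/2\}$, and let $0<t\le\mu/2$. The limits of $V-t\chi$ along the three sequences are $U$, $U-t$ and $U$. So $V-t\chi$ satisfies (W) with the constants $\mu/2$ and $t$, and with $\ell_n=n^2$. It tends to $V$ as $t\to0$.
\end{proof}

We also need the limit problems in $\R^{1+d}$. Let $p<\bar p$, so that $p$ is subcritical in dimension $1+d$. For $U\in L^\infty(\R^{1+d})$ and $v\in H^1(\R^{1+d})$ put
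$$
Q_U(v):=\int_{\R^{1+d}}|\nabla v|^2+Uv^2,\qquad I_U(v):=\frac12Q_U(v)-\int_{\R^{1+d}}H(v),\qquad c(U):=\inf_{v\ne0}\sup_{t\ge0}I_U(tv).
$$
Clearly $c(U)$ is nondecreasing in $U$.

\begin{Lem}\label{lem:level}
Suppose that $Q_U(v)\ge\mu|v|_2^2$ for all $v$, with $\mu>0$. Then $c(U)$ is finite, the infimum may be taken over $\cC_0^\infty(\R^{1+d})\setminus\{0\}$, and $c(U+\nu)>c(U)$ for every $\nu>0$.
\end{Lem}

\begin{proof}
Note that $Q_U^{1/2}$ is equivalent to the $H^1$-norm. Let $v\ne0$. By \eqref{growth} and Fatou's lemma, $I_U(tv)$ is positive for small $t>0$ and tends to $-\infty$ as $t\to\infty$. By \eqref{mono},
$$
t^{1-q}\frac d{dt}I_U(tv)=t^{2-q}Q_U(v)-\int_{\R^{1+d}}t^{1-q}h(tv)v
$$
is strictly decreasing. So $I_U(tv)$ increases up to its unique maximum and then decreases. If $I_U(Tv)<0$, then for all $v'$ near $v$ the maximum of $I_U(tv')$ is attained in $[0,T]$. Hence the maximal value is continuous in $v$, which proves the first two claims.

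Now let $\max_tI_{U+\nu}(tv)\le c(U+\nu)+1$, and rescale $v$ so that $I_U(v)=\max_tI_U(tv)$. Then $I_U'(v)(v)=0$, and \eqref{AR} gives $\theta Q_U(v)\le I_U(v)\le c(U+\nu)+1$. Moreover
$$
Q_U(v)=\int_{\R^{1+d}} h(v)v\le\frac\mu2|v|_2^2+C|v|_p^p,
$$
so $|v|_p\ge c$ by the Sobolev inequality. The Gagliardo-Nirenberg inequality now yields $|v|_2^2\ge c_1>0$, with $c_1$ independent of $v$. Therefore
$$
\max_tI_{U+\nu}(tv)\ge I_U(v)+\frac\nu2|v|_2^2\ge c(U)+\frac{\nu c_1}2 . \qedhere
$$
\end{proof}

\section{Existence of a Cerami sequence for the penalized functional}\label{sect:cerami}

Until the end of the proof of Theorem \ref{th:sym}(a) we work under its assumptions. Note that (W)(i) implies $\alpha_n\to\infty$. Put
$$
A_n^i:=\{x : \alpha_n-i\ell_n<r<\gamma_n+i\ell_n\},\quad i=0,1,2,\qquad \kappa_n:=|S^{K-1}|\,\alpha_n^{K-1}.
$$
Decreasing $\ell_n$, we may assume that $\ell_n/\alpha_n\to0$ and
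\begin{equation}\label{pos}
Q(u)\ge\mu|u|_2^2\quad\text{for }u\in X\text{ vanishing outside }A_n^2 .
\end{equation}
For $u\in X$ we denote by $\hat u$ its profile on $(0,\infty)\times\R^d$, so that $u(x)=\hat u(r,z)$. For symmetric integrands on $A_n^2$ we have $dx=(1+o(1))\kappa_n\,dr\,dz$ uniformly. The Sobolev inequality on strips in $\R^{1+d}$ thus gives
\begin{equation}\label{sob}
\kappa_n^{-1}\int_{A_n^1}|u|^p\,dx\le C\big(\kappa_n^{-1}\|u\|^2\big)^{p/2},\quad u\in X.
\end{equation}
If $\vp\in\cC_0^\infty(\R^{1+d})$ and $\vp_n(x):=\vp(r-\beta_n,z)$, then
\begin{equation}\label{limform}
\kappa_n^{-1}Q(\vp_n)\to Q_{U_\beta}(\vp),\qquad\kappa_n^{-1}|\vp_n|_2^2\to|\vp|_2^2,\qquad\|\vp_n\|^2=O(\kappa_n).
\end{equation}
The same holds for $(\alpha_n)$ and $(\gamma_n)$. In particular, by \eqref{pos}, Lemma \ref{lem:level} applies to $U_\alpha$, $U_\beta$ and $U_\gamma$.

Fix cut-off functions $\zeta_n=\zeta_n(r)\in[0,1]$, equal to $1$ on $A_n^1$ and to $0$ outside $A_n^2$, with $|\nabla\zeta_n|\le1/\ell_n$. Lemma \ref{lem:small} gives $\eps_n\to0$ such that
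\begin{equation}\label{small}
\|\zeta_nv\|\le\eps_n\|v\|,\quad v\in X^- .
\end{equation}

Let $w:=1$ if $a\ge0$, and $w:=1+r^{-2}$ if $a<0$. In both cases $\int_{\R^N} wu^2\,dx\le C\|u\|^2$. For $\eta\in(0,\mu/4)$ we define
$$
k_n(x,t):=\begin{cases}k(t),&x\in A_n^0,\\ \min\{k(t),\eta\},&x\in A_n^1\setminus A_n^0,\\ \max\big\{-\eta w(x),\min\{k(t),\eta w(x)\}\big\},&x\notin A_n^1.\end{cases}
$$
The negative part of $k$ is kept in $A_n^1\setminus A_n^0$ because cutting it there would lower the energy at the edge of the well. Let $h_n(x,t):=k_n(x,t)t$, $H_n(x,t):=\int_0^th_n(x,s)\,ds$ and
$$
\cJ_n(u):=\frac12Q(u)-\int_{\R^N}H_n(x,u)\,dx,\quad u\in X .
$$
Below, a constant $C$ without a subscript is independent of $n$ and $\eta$. We always choose $\eta$ small first and then $n$ large; in particular $\eps_n\le\eta$.

By \eqref{growth},
\begin{equation}\label{hn}
|h_n(x,t)|\le\eta w|t|+C_\eta\one_{A_n^1}|t|^{p-1},\qquad -H_n(x,t)\le\tfrac12b_nt^2,\quad b_n:=\eta w+C_0\one_{A_n^1}.
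\end{equation}
It follows from \eqref{sob} and \eqref{hn} in the usual way that $\cJ_n\in\cC^1(X)$ and that $\cJ_n'$ is sequentially weak-to-weak$^*$ continuous. Moreover
\begin{equation}\label{Psi}
\Psi_n(x,t):=\tfrac1qh_n(x,t)t-H_n(x,t)\ge-\eta wt^2 .
\end{equation}
Indeed, on $A_n^0$ this follows from \eqref{AR}, and outside $A_n^1$ from $|k_n|\le\eta w$. On $A_n^1\setminus A_n^0$ the odd function $h_n(x,t)-\eta t$ equals $\min\{h(t)-\eta t,0\}$ for $t>0$, so it has the property \eqref{mono}. Inequality \eqref{AR} for this function reads $\Psi_n\ge-\theta\eta t^2$.

\begin{Prop}\label{prop:cerami}
For small $\eta$ and large $n$ there is a sequence $(u_j)\subset X$ such that
\begin{equation}\label{cer}
\limsup_{j\to\infty}\cJ_n(u_j)\le\kappa_n\big(c(U_\beta)+2\eta\big),\qquad(1+\|u_j\|)\cJ_n'(u_j)\to0,\qquad\inf_j\|u_j\|>0 .
\end{equation}
\end{Prop}

\begin{proof}
We check the assumptions of Theorem \ref{th:link}.

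\textbf{Step 1.} \textit{Behaviour on $X^+$ and near $X^-$.}
By \eqref{sob} and \eqref{hn}, $\cJ_n(u)\ge\frac14\|u\|^2-C_{\eta,n}\|u\|^p$ on $X^+$. So $\cJ_n$ has a positive infimum on a small sphere in $X^+$. By \eqref{small},
\begin{equation}\label{bn}
\int_{\R^N}b_nv^2\,dx\le C(\eta+\eps_n^2)\|v\|^2\le\frac18\|v\|^2,\quad v\in X^- .
\end{equation}
Since $\frac12u^2\le(u^+)^2+(u^-)^2$, we obtain
$$
\cJ_n(u)\le C\|u^+\|^2-\frac38\|u^-\|^2,\quad u\in X .
$$
Hence $\cJ_n\le0$ on $X^-$, and $\cJ_n(u)\le C\delta^2$ whenever $\|u^+\|\le\delta$.

\textbf{Step 2.} \textit{Behaviour on a half-space.}
By Lemma \ref{lem:level} there is $\vp\in\cC_0^\infty(\R^{1+d})\setminus\{0\}$ with $\max_tI_{U_\beta}(t\vp)\le c(U_\beta)+\eta$. Let $S$ be a cube containing its support, and put $\vp_n(x):=\vp(r-\beta_n,z)$ and $S_n:=\{x:(r-\beta_n,z)\in S\}$. For large $n$ we have $S_n\subset A_n^0$ and $Q(\vp_n)>0$, so $\vp_n\notin X^-$. For $t\ge0$ and $v\in X^-$,
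$$
t|Q(\vp_n,v)|=t|Q(\vp_n,\zeta_nv)|\le\eps_n\big(t^2\|\vp_n\|^2+\|v\|^2\big).
$$
We use \eqref{limform}, and outside $S_n$ we use \eqref{hn} and \eqref{bn}. This gives
\begin{equation}\label{up1}
\cJ_n(t\vp_n+v)\le\frac{t^2}2\kappa_n\big(Q_{U_\beta}(\vp)+o(1)\big)-\frac38\|v\|^2-\int_{S_n}H(t\vp_n+v)\,dx,
\end{equation}
where $o(1)$ does not depend on $t$ and $v$. Fix $B$ with $B|\vp|_2^2\ge Q_{U_\beta}(\vp)+4$. By \eqref{growth},
$$
H(t\vp_n+v)\ge B(t\vp_n+v)^2-C_B\ge\frac B2t^2\vp_n^2-Bv^2-C_B,
$$
and $B\int_{S_n}v^2\,dx\le CB\eps_n^2\|v\|^2\le\frac18\|v\|^2$ for large $n$. Therefore
\begin{equation}\label{up2}
\cJ_n(t\vp_n+v)\le\kappa_n(C_\vp-t^2)-\frac14\|v\|^2 .
\end{equation}
Together with Step 1, this shows that Theorem \ref{th:link} applies with $e=\vp_n$, small $\varrho$ and $\delta$, and large $R$.

\textbf{Step 3.} \textit{The level.}
Let $c_n:=\sup\{\cJ_n(t\vp_n+v):t\ge0,\ v\in X^-\}\in[0,\infty)$. Choose $t_n\ge0$ and $v_n\in X^-$ with $\cJ_n(t_n\vp_n+v_n)\ge\max\{0,c_n-1\}$. By \eqref{up2}, $(t_n)$ is bounded and $\|v_n\|^2=O(\kappa_n)$. By \eqref{small}, $\hat v_n(\beta_n+\cdot,\cdot)\to0$ in $H^1(S)$, hence in $L^p(S)$. Along any subsequence with $t_n\to t$ we thus have
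$$
\kappa_n^{-1}\int_{S_n}H(t_n\vp_n+v_n)\,dx\to\int_SH(t\vp).
$$
Now \eqref{up1} gives $\limsup_nc_n/\kappa_n\le\max_tI_{U_\beta}(t\vp)\le c(U_\beta)+\eta$, and \eqref{cer} follows.
\end{proof}

\section{Boundedness of Cerami sequences}\label{sect:bdd}

We measure the size of $u\in X$ by
$$
\cD_n(u):=\theta\|u\|^2+\int_{\R^N}\Psi_n(x,u)+\eta wu^2\,dx .
$$
By \eqref{Psi} the integrand is nonnegative. So $\cD_n(u)\ge\theta\|u\|^2$, and $\cD_n$ is sequentially weakly lower semicontinuous.

\begin{Lem}\label{lem:bdd}
For small $\eta$ and large $n$, every sequence satisfying \eqref{cer} is bounded, and
$$
\limsup_{j\to\infty}\cD_n(u_j)\le\kappa_n\big(c(U_\beta)+C\eta\big).
$$
\end{Lem}

\begin{proof}
We test with $(1-\zeta_n)u^-$, which vanishes on $A_n^1$ and so meets only the region where $|k_n|\le\eta w$. We have
$$
\cJ_n'(u)\big((1-\zeta_n)u^-\big)=-\|u^-\|^2-Q(u,\zeta_nu^-)-\int_{\R^N\setminus A_n^1}h_n(x,u)(1-\zeta_n)u^-\,dx .
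$$
By \eqref{small}, \eqref{hn} and $\eps_n\le\eta$, it follows that
\begin{equation}\label{minus}
\|u^-\|^2\le C\eta\|u\|^2+2\|\cJ_n'(u)\|\|u\|,\quad u\in X .
\end{equation}
On the other hand,
$$
\cJ_n(u)-\frac1q\cJ_n'(u)(u)=\theta\|u\|^2-2\theta\|u^-\|^2+\int_{\R^N}\Psi_n(x,u)\,dx .
$$
Hence $\cD_n(u_j)\le\cJ_n(u_j)+C\eta\|u_j\|^2+o(1)\le\cJ_n(u_j)+C\eta\,\cD_n(u_j)+o(1)$. For small $\eta$ the term $C\eta\,\cD_n(u_j)$ is absorbed by the left-hand side.
\end{proof}

\begin{Prop}\label{prop:crit}
For small $\eta$ and large $n$, the functional $\cJ_n$ has a critical point $u_n$ with
\begin{equation}\label{crit}
\cD_n(u_n)\le\kappa_n\big(c(U_\beta)+C_1\eta\big),\qquad Q(u_n)\ge c_\eta\kappa_n .
\end{equation}
Here $C_1$ is independent of $n$ and $\eta$, and $c_\eta>0$ is independent of $n$.
\end{Prop}

\begin{proof}
Testing with $u^+-u^-$ and using \eqref{hn} and \eqref{sob}, we get for small $\eta$
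\begin{equation}\label{nonvan}
\frac12\|u\|\le\|\cJ_n'(u)\|+C_\eta\,\kappa_n^{\frac1p-\frac12}\Big(\int_{A_n^1}|u|^p\,dx\Big)^{\frac{p-1}p},\quad u\in X .
\end{equation}
Fix $n$ and take $(u_j)$ from Proposition \ref{prop:cerami}. It is bounded by Lemma \ref{lem:bdd}, and $\liminf_j\int_{A_n^1}|u_j|^p\,dx>0$ by \eqref{nonvan}. Cover the strip in $\R^{1+d}$ corresponding to $A_n^1$ by unit cubes $D$ contained in it, with bounded overlap. Summing the Sobolev inequalities on these cubes gives
$$
\int_{A_n^1}|u_j|^p\,dx\le C\|u_j\|^2\sup_D\|\hat u_j\|_{L^p(D)}^{p-2}.
$$
The embedding $H^1(D)\subset L^p(D)$ is compact, and $\cJ_n$, $\cD_n$ are $\Z^d$-invariant. So, after translations in $z$, a subsequence of $(u_j)$ converges weakly to some $u_n\ne0$. Then $\cJ_n'(u_n)=0$, and the first inequality in \eqref{crit} follows from Lemma \ref{lem:bdd}.

By \eqref{nonvan} and \eqref{sob}, the number $s:=\kappa_n^{-1/2}\|u_n\|>0$ satisfies $s\le C_\eta s^{p-1}$, so it is bounded away from $0$. By \eqref{minus}, $Q(u_n)\ge\frac12\|u_n\|^2$ for small $\eta$. This proves the second inequality.
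\end{proof}

\section{Existence of nontrivial solutions}\label{sect:exist}

Using Lemma \ref{lem:level}, we now fix $\eta$ so small that Proposition \ref{prop:crit} applies and
\begin{equation}\label{eta}
c(U_\beta)+C_1\eta<c(U_\beta+\nu).
\end{equation}
The profile of the critical point $u_n$ solves
\begin{equation}\label{profile}
-\Delta\hat u_n-\frac{K-1}s\partial_s\hat u_n+\Big(V+\frac a{s^2}\Big)\hat u_n=h_n(\cdot,\hat u_n),\quad (s,z)\in(0,\infty)\times\R^d .
\end{equation}
Since $\|u_n\|^2\le C\kappa_n$, the norms of $\hat u_n$ in $H^1(\{s>\alpha_n/4\})$ are bounded. The exponent $p$ is subcritical in dimension $1+d$. The standard interior bootstrap (see \cite[Chapter 9]{GT}) therefore gives
\begin{equation}\label{C1}
\sup_n\sup_{r\ge\alpha_n/3}\big(|u_n|+|\nabla u_n|\big)<\infty .
\end{equation}

\begin{Lem}\label{lem:buffer}
$\sup_{A_n^1\setminus A_n^0}|u_n|\to0$ as $n\to\infty$.
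\end{Lem}

\begin{proof}
Suppose that, along a subsequence, $|\hat u_n(r_n,z_n)|\ge c>0$ at points of $A_n^1\setminus A_n^0$. Translating $u_n$, we may assume that $z_n\in[0,1]^d$. We treat the case $T_n:=\alpha_n-r_n\in[0,\ell_n]$. The case $r_n\ge\gamma_n$ is the same, with $U_\gamma$ in place of $U_\alpha$ and the two half-spaces below interchanged.

\textbf{Step 1.} \textit{The sequence $(T_n)$ is bounded.}
Otherwise $T_n\to\infty$ along a subsequence. The function $\xi_n:=\max\{0,1-|r-r_n|/T_n\}$ vanishes outside $A_n^2\setminus A_n^0$, and on this set $k_n\le2\eta\le\mu/2$. By \eqref{pos}, \eqref{ims} and $\cJ_n'(u_n)(\xi_n^2u_n)=0$,
$$
\mu|\xi_nu_n|_2^2\le Q(\xi_nu_n)\le\frac\mu2|\xi_nu_n|_2^2+T_n^{-2}|u_n|_2^2 .
$$
So $|\xi_nu_n|_2^2=o(\kappa_n)$. This contradicts \eqref{C1} and the choice of $(r_n,z_n)$.

\textbf{Step 2.} \textit{A limit solution and a lower bound for its energy.}
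By Step 1 and \eqref{C1}, a subsequence of $\hat u_n(\alpha_n+\cdot,\cdot)$ converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some $v\in H^1(\R^{1+d})\setminus\{0\}$. Put $h_*(s,t):=h(t)$ for $s>0$ and $h_*(s,t):=\min\{k(t),\eta\}t$ for $s\le0$. Define $H_*$ and $\Psi_*$ from $h_*$ as before. Passing to the limit in \eqref{profile}, we see that $v$ is a critical point of
$$
I_*(v):=\frac12Q_{U_\alpha}(v)-\int_{\R^{1+d}}H_*(s,v).
$$
For each $s$ the function $h_*(s,t)-\eta t$ has the property \eqref{mono}, and $\eta<\mu$. Hence
$$
t^{1-q}\frac d{dt}I_*(tv)=t^{2-q}\big(Q_{U_\alpha}(v)-\eta|v|_2^2\big)-\int_{\R^{1+d}}t^{1-q}\big(h_*(s,tv)-\eta tv\big)v
$$
is decreasing, and it vanishes at $t=1$. Since $H_*\le H$ and $U_\alpha\ge U_\beta+\nu$, we get
\begin{equation}\label{lower}
I_*(v)=\max_{t\ge0}I_*(tv)\ge\max_{t\ge0}I_{U_\alpha}(tv)\ge c(U_\beta+\nu).
\end{equation}

\textbf{Step 3.} \textit{An upper bound for the energy.}
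Let $\psi\in\cC_0^\infty(\R^{1+d})$ and $\psi_n(x):=\psi(r-\alpha_n,z)$. For large $n$ the support of $\psi_n$ lies in $A_n^1$, so by \eqref{small}
$$
\|\psi_n^-\|^2=-Q(\psi_n,\zeta_n\psi_n^-)\le\eps_n\|\psi_n\|^2 .
$$
With \eqref{limform} this gives $\kappa_n^{-1}\|\psi_n\|^2\to Q_{U_\alpha}(\psi)$. Also $\kappa_n^{-1}Q(u_n,\psi_n)\to Q_{U_\alpha}(v,\psi)$. From $|Q(u_n,\psi_n)|\le\|u_n\|\|\psi_n\|$ we obtain
$$
Q_{U_\alpha}(v,\psi)^2\le Q_{U_\alpha}(\psi)\,\liminf_n\kappa_n^{-1}\|u_n\|^2 .
$$
Letting $\psi\to v$ in $H^1$ yields $Q_{U_\alpha}(v)\le\liminf_n\kappa_n^{-1}\|u_n\|^2$. We apply Fatou's lemma to the nonnegative integrand of $\cD_n$ and use \eqref{crit}:
$$
I_*(v)=\theta Q_{U_\alpha}(v)+\int_{\R^{1+d}}\Psi_*(s,v)\le\liminf_n\kappa_n^{-1}\cD_n(u_n)\le c(U_\beta)+C_1\eta .
$$
This contradicts \eqref{lower} and \eqref{eta}.
\end{proof}

On the rest of the space $Q$ is indefinite, and we use the spectral gap instead of positivity.

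\begin{Lem}\label{lem:out}
For large $n$ we have $|k(u_n)|\le\eta w$ a.e.\ outside $A_n^1$. If $a\ge0$, then $u_n\in L^\infty(\R^N)$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:buffer} and the definition of $k_n$, for large $n$ we have $|k_n(x,u_n)|\le\eta w$ outside $A_n^0$. Let $\xi=\xi(r)$ be bounded, Lipschitz and zero on $A_n^0$. By \eqref{comm} and $\cJ_n'(u_n)(\xi\vp)=0$,
$$
Q(\xi u_n,\vp)=\int_{\R^N}k_n(x,u_n)\xi u_n\vp+\nabla\xi\cdot(u_n\nabla\vp-\vp\nabla u_n)\,dx,\quad\vp\in X .
$$
Take $\vp=(\xi u_n)^+-(\xi u_n)^-$. The first term on the right is at most $C\eta\|\xi u_n\|^2\le\frac12\|\xi u_n\|^2$, so
\begin{equation}\label{cacc}
\|\xi u_n\|\le C|\nabla\xi|_\infty\Big(\int_{\{\nabla\xi\ne0\}}|\nabla u_n|^2+u_n^2\,dx\Big)^{1/2}.
\end{equation}

\textbf{Step 1.} \textit{The region $r\ge\alpha_n/3$.}
With $\xi=\min\{1,2\,\mathrm{dist}(\cdot,A_n^0)/\ell_n\}$, \eqref{cacc} gives $\|\xi u_n\|^2=o(\kappa_n)$. In view of \eqref{C1}, $u_n\to0$ uniformly on $\{r\ge\alpha_n/3\}\setminus A_n^1$. So $|k(u_n)|\le\eta$ on this set for large $n$.

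\textbf{Step 2.} \textit{The region $r\le\alpha_n/3$.}
Put $\rho_i:=\alpha_n(1-\frac i{2K})$ for $i=0,\dots,K$. Apply \eqref{cacc} with $\xi$ equal to $1$ for $r\le\rho_i$, equal to $0$ for $r\ge\rho_{i-1}$, and linear in between. We get
$$
\|u_n\|_{H^1(\{r<\rho_i\})}\le C\alpha_n^{-1}\|u_n\|_{H^1(\{r<\rho_{i-1}\})},\quad i=1,\dots,K .
$$
Hence $\sigma_n:=\|u_n\|_{H^1(\{r<\alpha_n/2\})}\le C\alpha_n^{-K}\kappa_n^{1/2}\to0$.

Let $a\ge0$. Kato's inequality gives $-\Delta|u_n|\le(|V|_\infty+\eta)|u_n|$ in $\{0<r<\alpha_n/2\}$. This holds across the axis too, because $|u_n|\in H^1(\R^N)$ and $\{r=0\}$ has zero capacity for $K\ge2$. The local bound for subsolutions \cite[Theorem 8.17]{GT} yields $|u_n|\le C\sigma_n$ for $r\le\alpha_n/3$. Together with \eqref{C1}, this proves both claims.

Let $a<0$. Take $x$ with $0<r\le\alpha_n/3$ and put $\varrho:=\min\{r,1\}$. In the ball $B(x,\varrho/2)$ we have $|\Delta u_n|\le C\varrho^{-2}|u_n|$. The same local bound, after scaling, gives
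$$
|u_n(x)|\le C\varrho^{-\frac{N-2}2}\|u_n\|_{L^{2^*}(B(x,1))}\le C\varrho^{-\frac{N-2}2}\sigma_n .
$$
In this case $p<2^*$, that is, $(p-2)\frac{N-2}2<2$. By \eqref{growth},
$$
|k(u_n(x))|\le\frac\eta2+C_\eta\sigma_n^{p-2}\varrho^{-2}\le\eta w(x)
$$
for large $n$, uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}(a)]
By Lemmas \ref{lem:buffer} and \ref{lem:out}, $k_n(x,u_n)=k(u_n)$ a.e.\ in $\R^N$ for large $n$, and $u_n$ is bounded if $a\ge0$. So $u_n$ is a solution of \eqref{eq:S}. By \eqref{AR} and \eqref{crit},
$$
\cJ(u_n)=\theta Q(u_n)+\int_{\R^N}\tfrac1qh(u_n)u_n-H(u_n)\,dx\ge\theta c_\eta\kappa_n\to\infty . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
We use the equivalence of \cite{Bi,GMS}, in the form given in \cite[Theorem 3.1]{BB}. It states that if $h$ is continuous with $|h(t)|\le C(|t|+|t|^5)$ and $u\in X$ solves \eqref{eq:S}, then the field \eqref{eq:form} is a divergence-free weak solution of \eqref{eq:M} in $H^1(\R^3;\R^3)$, and its energy is $\cJ(u)$. Each solution $u_n$ from Theorem \ref{th:sym}(a) is bounded. We may therefore apply this result after making $k$ constant for $|t|\ge|u_n|_\infty$, which changes neither equation at $u_n$.
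\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
\textbf{Step 1.} \textit{The symmetry classes.}
Let $m\ge1$ be an integer. If $K=4$ or $K\ge6$, write $y=(y_1,y_2,y')\in\bC\times\bC\times\R^{K-4}$. Let $X_m$ consist of the real $u\in\tX$ such that
$$
u(e^{i\vartheta}y_1,e^{i\vartheta}y_2,Ty',z)=u(x),\qquad u(e^{i\pi/m}y_1,y_2,y',z)=-u(x)
$$
for all $\vartheta\in\R$ and $T\in O(K-4)$. If $K=2$ or $K=5$, write $y=(y_1,y')\in\bC\times\R^{K-2}$. Let $X_m$ consist of the complex $u\in\tX$ such that
$$
u(e^{i\vartheta}y_1,Ty',z)=e^{im\vartheta}u(x)
$$
for all $\vartheta\in\R$ and $T\in O(K-2)$. These spaces are nontrivial: they contain $e^{-|x|^2}\,\mathrm{Re}\,(y_1\overline{y_2})^m$ and $e^{-|x|^2}y_1^m$, respectively.

In both cases $X_m$ is the fixed space of an isometric action of a compact group which preserves $\cJ$. By the principle of symmetric criticality \cite[Theorem 1.28]{W}, critical points of $\cJ|_{X_m}$ solve \eqref{eq:S}. The Fourier series of $u\in X_m$ in $\arg y_1$ contains only frequencies of modulus at least $m$. Hence
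\begin{equation}\label{ang}
\int_{\R^N}|\nabla u|^2\,dx\ge m^2\int_{\R^N}\frac{|u|^2}{|y_1|^2}\,dx\ge m^2\int_{\R^N}\frac{|u|^2}{r^2}\,dx,\quad u\in X_m .
\end{equation}

\textbf{Step 2.} \textit{$Q$ is positive definite on $X_m$ for large $m$.}
By Proposition \ref{prop:pos}, there is $\mu>0$ with $\Sigma(R)\ge2\mu$ for all large $R$. Take $\chi_1(r),\chi_2(r)$ with $\chi_1^2+\chi_2^2=1$, $\chi_2=0$ for $r\le R$, $\chi_1=0$ for $r\ge2R$, and $|\nabla\chi_i|\le C/R$. Fix $R$ so large that also $|\nabla\chi_1|^2+|\nabla\chi_2|^2\le\mu$. By \eqref{ang} there is $m_0$ such that for $m\ge m_0$ and $u\in X_m$
$$
Q(\chi_1u)\ge\Big(\frac{m^2+a}{4R^2}-|V|_\infty\Big)|\chi_1u|_2^2\ge2\mu|\chi_1u|_2^2 .
$$
Then \eqref{ims} gives $Q(u)\ge Q(\chi_1u)+Q(\chi_2u)-\mu|u|_2^2\ge\mu|u|_2^2$. By \eqref{garding},
\begin{equation}\label{coer}
Q(u)\ge c\|u\|_0^2,\quad u\in X_m,\ m\ge m_0,
\end{equation}
with $c$ independent of $m$. Using \eqref{growth} we deduce
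\begin{equation}\label{neh}
c\|u\|_0^2\le\cJ'(u)(u)+C|u|_p^p,\quad u\in X_m,\ m\ge m_0 .
\end{equation}

\textbf{Step 3.} \textit{Concentration near the axis.}
Let $(u_j)\subset\bigcup_mX_m$ be bounded, with $\inf_j|u_j|_p>0$. By Lions' lemma \cite[Lemma 1.21]{W}, along a subsequence there are $x_j$ with $\int_{B(x_j,1)}|u_j|^2\,dx\ge c>0$. We claim that the distance from $x_j$ to the axis is bounded. The variable $y'$ is either absent or has dimension at least $2$. So if the distance were unbounded, the orbits of $x_j$ under the rotations by $\vartheta$ and $T$ would contain circles of unbounded radii. As $|u_j|$ is invariant under these rotations, $|u_j|_2$ would be unbounded, which proves the claim.

\textbf{Step 4.} \textit{Conclusion.}
Fix $m\ge m_0$. By \eqref{coer} and \eqref{growth}, $\cJ|_{X_m}$ has the mountain pass geometry \cite{AR}. So it has a Palais-Smale sequence $(u_j)$ at a positive level (see \cite[Theorem 1.15]{W}). By \eqref{AR},
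\begin{equation}\label{last}
\cJ(u)-\frac1q\cJ'(u)(u)\ge\theta Q(u)\ge\theta c\|u\|_0^2,\quad u\in X_m,
\end{equation}
so this sequence is bounded. Since the level is positive, \eqref{neh} gives $\liminf_j|u_j|_p>0$. By Step 3, after translations by elements of $\Z^d$, a subsequence converges weakly to some $v_m\in X_m\setminus\{0\}$. It is a critical point of $\cJ|_{X_m}$ and hence a solution of \eqref{eq:S}.

By \eqref{neh} and the Sobolev inequality, $\inf_m|v_m|_p>0$. Suppose that $\cJ(v_m)$ is bounded above along a subsequence. Then $(v_m)$ is bounded along it by \eqref{last}, and Step 3 shows that $\int_{\R^N}|v_m|^2r^{-2}\,dx\ge c>0$ along a further subsequence. This contradicts \eqref{ang} as $m\to\infty$. Thus $\cJ(v_m)\to\infty$.
\end{proof}

\end{document}
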